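\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\val}{\operatorname{val}}

\title{The minimum number of fixed points of symmetric product maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least number of fixed points in every homotopy class of maps from a compact connected polyhedron to its $n$th symmetric product, for $n\ge2$.
If the polyhedron has dimension at least two and no cut points, this number is $0$ or $1$ according as the Lefschetz number vanishes or not; in particular, surfaces are not exceptional.
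For an arbitrary polyhedron it is given by linear conditions on the Lefschetz numbers of the blocks.
The proof is a converse to the Hopf trace formula, and it also solves the corresponding problem for maps to finite subset spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem of fixed-point theory is to compute the \emph{minimum number} $\MF(f)$, the least number of fixed points of a map homotopic to $f$.
For an endomorphism of a compact connected polyhedron, the Nielsen number is a lower bound.
By work of Wecken, Shi and Jiang \cite{wecken,shi66,jiang80}, the bound is attained if the polyhedron has no local cut points and is not a surface.
Neither hypothesis can be dropped; for surfaces this was discovered by Jiang \cite{jiang84}.

The same problem can be posed for multivalued maps.
A \emph{symmetric product map} is a map $f\colon X\to X^n/G$, where $G$ is a group of permutations of the coordinates, and $x$ is a \emph{fixed point} of $f$ if it is one of the coordinates of $f(x)$.
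Maxwell \cite{maxwell} defined a Lefschetz number $L(f)$ for these maps and proved that $L(f)\ne0$ forces a fixed point.
Masih \cite{masih} developed their index and Nielsen theory, and Miklaszewski \cite{mik} showed that for the full symmetric group and $n\ge2$ the Nielsen number carries no more information than Maxwell's theorem.

This leaves the question of whether the resulting bound is attained.
Schirmer proved that it is for at most two-valued maps of manifolds of dimension at least three \cite{schirmer90}.
She also proved a minimum theorem in those dimensions for maps whose $n$ values never collide \cite{schirmer85}, which is a different problem since collisions are then forbidden during homotopies as well.
To our knowledge, the minimum problem for symmetric product maps has remained open for $n\ge3$, and for every $n\geq 2$ on surfaces and general polyhedra.

In this paper we solve it for all compact connected polyhedra, all $n\ge2$, and all transitive groups $G$.
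The simplest case to state is the following.

\begin{thm}\label{thm:main}
Let $X$ be a compact connected polyhedron of dimension at least two that is not disconnected by the removal of any point.
Let $n\ge2$, let $G\le\Sigma_n$ be transitive, and let $f\colon X\to X^n/G$ be a map.
Then $\MF(f)=0$ if $L(f)=0$, and $\MF(f)=1$ otherwise.
\end{thm}

This applies to every compact connected triangulated manifold of dimension at least two, with or without boundary, and it allows local cut points.
It is a special case of Theorem~\ref{thm:weights}, which decides, for an arbitrary compact connected polyhedron, exactly which finite sets occur as fixed point sets in a given homotopy class.
The answer involves integer weights at the cut points, somewhat as in Shi's analysis of the homotopy class of the identity map \cite{shi75}.

Our starting point is the Hopf trace formula
\[ L(f)=\sum_\sigma(-1)^{\dim\sigma}d(\sigma), \]
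where $d(\sigma)$ is the diagonal entry at the simplex $\sigma$ of a chain map induced by $f$.
We read this as a decomposition of $L(f)$ that we are free to rearrange: a chain homotopy moves part of the trace from one simplex to a neighbor.
For a single-valued map this achieves little, because a simplex with $d(\sigma)=0$ may still carry essential fixed points.
With two or more coordinates, however, a loop traversed by one coordinate can be handed to another.
This makes the relevant homotopy groups equal to homology groups, so that $d(\sigma)$ is the only obstruction on $\sigma$.

The same method applies to the space $F_nX$ of nonempty subsets of $X$ with at most $n$ elements.
Here $x$ is a fixed point of $f\colon X\to F_nX$ if $x\in f(x)$.
Since $F_2X=X^2/\Sigma_2$, only $n\ge3$ needs separate treatment.
O'Neill \cite{oneill} showed that a disc admits such maps without fixed points, and we show that this is the rule.

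\begin{thm}\label{thm:subsets}
Let $X$ be a compact connected polyhedron, $n\ge3$, and $f\colon X\to F_nX$ a map.
Then $\MF(f)=1$ if $X$ is a tree, and $\MF(f)=0$ otherwise.
\end{thm}

In Part~\ref{part:results} we describe the Lefschetz number as a trace (\S\ref{sec:trace}), and then state the general theorem and derive its consequences (\S\ref{sec:blocks}).
Part~\ref{part:proofs} contains the proofs.
We compute the homotopy groups we need in \S\ref{sec:homotopy}, and show in \S\ref{sec:necessity} that the conditions of the theorem are necessary.
In \S\ref{sec:moves} we explain how to rearrange the trace, and in \S\ref{sec:sufficiency} we use this to prove sufficiency.
Theorem~\ref{thm:subsets} is proven in \S\ref{sec:subsets}.

\part{Minimum numbers}\label{part:results}

Throughout, $X$ is the realization of a finite connected simplicial complex $K$ with at least one edge, and $K^k$ is its $k$-skeleton.
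We fix $n\ge2$ and a transitive subgroup $G\le\Sigma_n$, and write $QY=Y^n/G$ and $\SP^nY=Y^n/\Sigma_n$.
Products of infinite complexes carry the compactly generated topology.

\section{The Lefschetz number as a trace}\label{sec:trace}

The functor $Q$ makes sense for simplicial sets, and it commutes with geometric realization because realization preserves finite products and colimits.
For a simplicial set $Y$, the formula
\[ [s_1,\dots,s_n]\longmapsto s_1+\dots+s_n \]
defines a natural map of normalized chain complexes $t\colon C_*(QY)\to C_*(Y)$, which we call the \textbf{transfer}.
For a CW complex $Y$, the map $Q|\mathrm{Sing}\,Y|\to QY$ is a homotopy equivalence.
We therefore obtain a natural transformation
\[ t\colon H_*(QY,QA)\to H_*(Y,A) \]
of CW pairs that commutes with boundary maps.
If $*$ is a basepoint and $\iota\colon Y\to QY$ is given by $\iota(y)=[y,*,\dots,*]$, then $t\iota_*$ is the identity in positive degrees.

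The \textbf{Lefschetz number} $L(f)$ of $f\colon X\to QX$ is the alternating sum of the traces of $tf_*$ on $H_*(X;\mathbb Q)$, as in \cite{maxwell}.
The trace in degree zero is $n$.
Composing $f$ with the projection $QX\to\SP^nX$ changes neither $L(f)$ nor the fixed point set $\Fix(f)$.

Ordering the vertices of $K$ makes it a simplicial set, and so makes $QX$ a CW complex $P$.
Its $k$-cells are tuples of possibly degenerate $k$-simplices, so $P^k\subset Q(K^k)$.
We call $g\colon X\to QX$ \textbf{skeletal} if $g(K^k)\subset Q(K^k)$ for all $k$; thus cellular maps are skeletal.
A skeletal map induces a chain map $\varphi=tg_*$ on the simplicial chains $C_k(K)=H_k(K^k,K^{k-1})$, and $\varphi$ is unchanged by homotopies through skeletal maps.
Let $d(\sigma)$ be the coefficient of $\sigma$ in $\varphi(\sigma)$.
The Hopf trace formula gives
\begin{equation}\label{eq:hopf}
 L(g)=\sum_\sigma(-1)^{\dim\sigma}d(\sigma).
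\end{equation}

\section{Blocks and weights}\label{sec:blocks}

Recall that the blocks of a connected graph are its \emph{bridges} (the edges lying on no cycle) and its maximal $2$-connected subgraphs.
All the edges of a simplex of $K$ lie in one block of $K^1$.
A \textbf{block} of $K$ is a block of $K^1$ together with the simplices whose edges it contains.
The blocks are glued along vertices in the pattern of a tree, and the blocks containing a vertex $v$ correspond bijectively to the components of $X\setminus\{v\}$.
If $v\in B$, the \textbf{branch} $X(v,B)$ is the closure of the component containing $B\setminus\{v\}$.

If $Z$ is a connected union of blocks, let $r_Z\colon X\to Z$ be the retraction that collapses each component of $X\setminus Z$ to its vertex of attachment.
For $f\colon X\to QX$ we put
\[ f_Z=Q(r_Z)\circ f|_Z\colon Z\to QZ. \]
In positive degrees the homology of $Z$ is the direct sum of the homologies of its blocks, with projections induced by the maps $r_B$.
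Hence
\begin{equation}\label{eq:additive}
 L(f_Z)-n=\sum_{B\subset Z}\bigl(L(f_B)-n\bigr).
\end{equation}

We say a vertex $v\in B$ is \textbf{thick in $B$} if it belongs to a $2$-simplex of $B$, and \textbf{thin in $B$} otherwise.
We write $\val_B(v)$ for the number of edges of $B$ at $v$.

\begin{defn}
Let $S$ be a set of vertices.
A \textbf{weighting} for $(f,S)$ is a family of integers $m(v,B)$, one for each block $B$ and each vertex $v\in B$, satisfying the following conditions.
\begin{enumerate}
\item[(W1)] If $v\notin S$, then $m(v,B)\ge0$ for all $B\ni v$, and $\sum_{B\ni v}m(v,B)=n$.
\item[(W2)] If $v\in S$ is thin in $B$, then $0\le m(v,B)\le n\val_B(v)$.
\item[(W3)] For every block $B$ we have $L(f_B)=\sum_{v\in B}\bigl(n-m(v,B)\bigr)$.
\end{enumerate}
\end{defn}

For $v\notin S$, one should think of $m(v,B)$ as the number of coordinates of $f(v)$ that lie in the direction of $B$.
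The following is the central theorem of the paper.

\begin{thm}\label{thm:weights}
Let $f\colon X\to QX$ be a map, and let $S$ be a set of vertices of $K$, no two of which are joined by an edge.
The following are equivalent.
\begin{enumerate}
\item $f$ is homotopic to a map $g$ with $\Fix(g)=S$.
\item $f$ is homotopic to a map $g$ with $\Fix(g)\subset S$.
\item There is a weighting for $(f,S)$.
\end{enumerate}
\end{thm}

Every finite subset of $X$ satisfies the hypothesis after a subdivision.
Thus $\MF(f)$ is the least size of a set admitting a weighting.
In particular, it depends only on $X$, on $n$, and on the integers $L(f_B)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is only one block, namely $X$, and (W1) says that $m(v,X)=n$ for $v\notin S$.
Thus the empty set admits a weighting exactly when $L(f)=0$.
If $s$ is a vertex of a $2$-simplex, then $m(s,X)=n-L(f)$ completes a weighting for $S=\{s\}$.
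\end{proof}

In dimension one a single fixed point can absorb only a bounded amount of the trace.

\begin{cor}
Let $X$ be a graph without cut points, and let $r_1\ge r_2\ge\cdots$ be the valences of its points, a sequence that is eventually $2$.
If $L(f)\ge0$, then $\MF(f)=\lceil L(f)/n\rceil$.
If $L(f)<0$, then $\MF(f)$ is the least $k$ such that
\[ n\sum_{i=1}^k(r_i-1)\ge -L(f). \]
In particular, on the circle $\MF(f)=\lceil |L(f)|/n\rceil$.
\end{cor}

\begin{proof}
Again there is one block.
By (W2), the term $n-m(s,X)$ in (W3) ranges over the integers between $n(1-\val_X(s))$ and $n$.
So $S$ admits a weighting if and only if
\[ -n\sum_{s\in S}(\val_X(s)-1)\le L(f)\le n|S|. \qedhere\]
\end{proof}

For arbitrary polyhedra we obtain the exact converse of Maxwell's theorem.

\begin{cor}\label{cor:converse}
A map $f\colon X\to QX$ is homotopic to a map without fixed points if and only if $L(f)=0$ and $L(f_Z)\le n$ for every branch $Z$.
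\end{cor}

\begin{proof}
Put $\ell_B=L(f_B)-n$.
Suppose $m$ is a weighting for the empty set, and let $Z=X(v,B)$.
We sum (W3) over the blocks in $Z$.
By (W1), a vertex $u\ne v$ of $Z$ that lies in $k_u$ blocks contributes $n(k_u-1)$.
Since the blocks form a tree, $\sum_{u\neq v}(k_u-1)$ is one less than the number of blocks in $Z$.
By \eqref{eq:additive} this gives $L(f_Z)=n-m(v,B)\le n$.
The same count over all blocks gives $L(f)=0$.

Conversely, assume the two conditions, so that $\sum_B\ell_B=-n$.
Define
\[ m(v,B)=n-L(f_{X(v,B)})=-\sum_{B'\subset X(v,B)}\ell_{B'}. \]
These integers satisfy (W1), and $n-m(v,B)=-\sum_{B'\not\subset X(v,B)}\ell_{B'}$.
A block $B'\ne B$ fails to lie in $X(v,B)$ for exactly one vertex $v\in B$.
Hence the right side of (W3) is $-\sum_{B'\ne B}\ell_{B'}=n+\ell_B$, as required.
\end{proof}

\begin{eg}
Let $X=S^2\vee S^2$ and $f=\iota\circ(f_1\vee f_2)$, where $f_1$ has degree $1$ and $f_2$ has degree $-n-1$.
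Then $L(f)=0$, but the first sphere is a branch with Lefschetz number $n+1$.
Thus every map homotopic to $f$ has a fixed point, and the hypothesis on cut points in Theorem~\ref{thm:main} is needed.
\end{eg}

\part{A converse to the Hopf trace formula}\label{part:proofs}

It remains to prove Theorems~\ref{thm:weights} and~\ref{thm:subsets}.
In Theorem~\ref{thm:weights} the implication $(1)\Rightarrow(2)$ is immediate.
We prove $(2)\Rightarrow(3)$ in \S\ref{sec:necessity} and $(3)\Rightarrow(1)$ in \S\ref{sec:sufficiency}.

\section{Homotopy groups of symmetric products}\label{sec:homotopy}

The first part of the next lemma is a low-degree, finite-$n$ form of the Dold--Thom theorem \cite{dt}.
The second part uses the idempotence argument familiar from the contractibility of Ran spaces \cite[3.4.1]{bd}; see also \cite{tuffley}.
We include a proof because we need the relative statement in degree two, with no assumption on fundamental groups.

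\begin{lem}\label{lem:homotopy}
Let $(Y,A)$ be a $(k-1)$-connected CW pair with $A$ connected and $k\ge2$.
\begin{enumerate}
\item The Hurewicz map followed by the transfer gives isomorphisms
\[ \pi_1(QA)\cong H_1(A),\qquad \pi_k(QY,QA)\cong H_k(Y,A). \]
\item If $n\ge3$, then $\pi_1(F_nA)$ and $\pi_k(F_nY,F_nA)$ are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be either $Q$ or $F_n$, and let $q\colon Y^n\to EY$ be the quotient map.
Both functors preserve homotopies and commute with realization.
We may therefore replace $Y$ by the Eilenberg subcomplex of its singular complex, whose simplices have all vertices at a basepoint $*\in A$ and have their $(k-1)$-skeleton in $A$.
We replace $A$ by the corresponding subcomplex.

Now $EA$ has one vertex, and $EY$ is obtained from $EA$ by attaching cells of dimension at least $k$.
Thus $\pi_1(EA)$ is generated by the edges of $EA$, and $\pi_k(EY,EA)$ is generated by the $\pi_1(EA)$-translates of the $k$-cells.
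All of these edges and cells lift along $q$, so
\[ q_*\colon\pi_1(A)^n\to\pi_1(EA)\quad\text{and}\quad q_*\colon\pi_k(Y,A)^n\to\pi_k(EY,EA) \]
are surjective.
The restrictions of $q$ to the $n$ coordinate axes are all the same map $\iota$; for $E=Q$ this is where we use transitivity.
Hence $q_*(\alpha_1,\dots,\alpha_n)=\prod_j\iota_*(\alpha_j)$, and $\iota_*$ is surjective in both cases.

Let $E=Q$.
The first two factors of $\pi_1(A)^n$ commute, and each maps onto $\pi_1(QA)$, so this group is abelian.
Next, for $\gamma\in\pi_1(A)$ and $\alpha\in\pi_k(Y,A)$ we have
\[ \iota_*(\gamma\cdot\alpha)=\iota_*(\gamma)\cdot\iota_*(\alpha)
 =q_*(1,\gamma,1,\dots)\cdot q_*(\alpha,0,0,\dots)=\iota_*(\alpha). \]
The relative Hurewicz theorem \cite[Theorem~4.37]{hatcher} says that $H_k(Y,A)$ is the quotient of $\pi_k(Y,A)$ by the action of $\pi_1(A)$.
So $\iota_*$ induces surjections $H_1(A)\to\pi_1(QA)$ and $H_k(Y,A)\to\pi_k(QY,QA)$.
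The maps in (1) are left inverse to these, and so are isomorphisms.

Let $E=F_n$ with $n\ge3$.
Then $q(y,y,*,\dots,*)=\{y,*\}=\iota(y)$.
Thus $\iota_*(\alpha)^2=\iota_*(\alpha)$ for every $\alpha$ in either group, and $\iota_*$ is trivial.
\end{proof}

We will apply the relative statement to $Y=K^k$ and $A=K^k\setminus\intr\sigma$, where $\sigma$ is a $k$-simplex.
For a skeletal map $g$, it says that the class of $g|_\sigma$ in $\pi_k(QY,QA)\cong\mathbb Z$ is exactly $d(\sigma)$.

\section{From fixed points to weights}\label{sec:necessity}

We need only two local computations of a fixed point index, and we extract them directly from \eqref{eq:hopf}.

\begin{lem}\label{lem:index}
Let $Y$ be a finite connected simplicial complex with at least one edge, and let $h\colon Y\to\SP^nY$ be a map all of whose fixed points are vertices.
There are integers $i(v)$, indexed by the vertices, with sum $L(h)$ and with the following properties.
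\begin{enumerate}
\item If $v$ occurs exactly $a\ge0$ times in $h(v)$, and at least $a$ times in $h(x)$ for all $x$ near $v$, then $i(v)=a$.
\item If $v$ lies in no $2$-simplex and has valence $r$, then $n(1-r)\le i(v)\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $v$, and let $a$ be its multiplicity in $h(v)$.
Choose a small closed star $T_v$ of $v$, and a disjoint closed polyhedral neighborhood $U_v$ of the other points of $h(v)$.
Then choose a smaller star $N_v\subset T_v$ such that
\begin{equation}\label{eq:carrier}
 h(N_v)\subset\SP^aT_v\times\SP^{n-a}U_v\subset\SP^nY.
\end{equation}
In case (1) we can arrange that \eqref{eq:carrier} holds with $\{v\}$ in place of $T_v$.
We take the $N_v$ to be pairwise disjoint.
On the closure of the complement of their union, the distance from $x$ to the points of $h(x)$ has a positive lower bound $\varepsilon$.
Subdivide $Y$ so that all these sets are subcomplexes and all simplices have diameter less than $\varepsilon$.

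Let $g$ be a cellular approximation to $h$ such that each $g(\sigma)$ lies in the smallest subcomplex of $\SP^nY$ containing $h(\sigma)$.
The usual induction over skeleta produces such a map.
If $\sigma$ is an entry of a cell of that subcomplex, then for some $x\in\sigma$ a point of $h(x)$ lies in a simplex containing $\sigma$.
This is impossible unless $\sigma$ lies in some $N_v$.
So $d(\sigma)=0$ for all other $\sigma$, and by \eqref{eq:hopf} the integers
\[ i(v)=\sum_{\sigma\subset N_v}(-1)^{\dim\sigma}d(\sigma) \]
have sum $L(h)$.
The right side of \eqref{eq:carrier} is a subcomplex, so it also contains $g(N_v)$.
In case (1) it follows that $d(v)=a$ and that $d$ vanishes on the other simplices of $N_v$.

In case (2), $T_v$ is a union of $r$ arcs at $v$.
Let $\psi\colon C_*(N_v)\to C_*(T_v)$ be the component of $\varphi$ in $T_v$.
It is a chain map that sends each vertex to a nonnegative $0$-chain of total weight $a$.
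Orient the edges away from $v$.
For an edge $e$, let $w_e(z)$ be the weight of a $0$-chain $z$ on the component of $T_v\setminus\intr e$ not containing $v$.
Since $T_v$ is a tree, the coefficient of $e$ in a $1$-chain $c$ is $w_e(\partial c)$.
Thus, if $e$ runs from $u$ to $u'$ and $e^+$ is the next edge of $T_v$, we have
\[ d(e)=w_e(\psi u')-w_e(\psi u),\qquad d(u')=w_e(\psi u')-w_{e^+}(\psi u'), \]
where the last term is zero if there is no next edge.
Also $d(v)=a-\sum_{e\ni v}w_e(\psi v)$.
The alternating sum telescopes along each arc, leaving $a$ minus one term $w_{e^+}(\psi p)$ for each of the $r$ outer endpoints $p$ of $N_v$.
Each such term lies between $0$ and $a$, and $0\le a\le n$, which gives (2).
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{thm:weights}]
The numbers $L(f_B)$ are homotopy invariants, so we may assume $\Fix(f)\subset S$.
We may also assume $G=\Sigma_n$.
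If $x\in B$ is not a vertex then $r_B^{-1}(x)=\{x\}$, so all fixed points of $f_B$ are vertices.
Apply Lemma~\ref{lem:index} to $f_B$ and put $m(v,B)=n-i(v)$.
Then (W3) holds, and (W2) is part (2) of the lemma.

If $v\notin S$, each point of $f(v)$ lies in one of the components of $X\setminus\{v\}$, which are open.
The retraction $r_B$ sends the component belonging to $B$ into $B\setminus\{v\}$, and all the others to $v$.
By part (1) of the lemma, $m(v,B)$ is the number of points of $f(v)$ in the component belonging to $B$.
This proves (W1).
\end{proof}

\section{Rearranging the trace}\label{sec:moves}

We now show that elementary chain homotopies can be realized geometrically.

\begin{lem}\label{lem:realize}
Let $g\colon X\to P$ be cellular, with chain map $\varphi$.
Let $\tau$ be a $k$-simplex and $b\in C_{k+1}(K)$, and if $k=0$ assume that $b$ is a cycle.
Define $D\tau=b$, and $D\sigma=0$ for all other simplices $\sigma$.
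Then $g$ is homotopic to a cellular map that agrees with $g$ on $K^0$ and has chain map $\varphi+\partial D+D\partial$.
\end{lem}

\begin{proof}
We first construct a homotopy $H$ on $K^k$ that is stationary off $\intr\tau$.
If $k=0$, move $g(\tau)$ around a loop in $P^1$ whose transfer is $b$.

If $k\ge1$, first deform $g|_\tau$ within $P^k$, relative to $\partial\tau$, so that it has a constant value $y$ on a small ball in $\intr\tau$.
Since $P^k$ is connected, the Hurewicz map $\pi_{k+1}(P^{k+1},P^k,y)\to C_{k+1}(P)$ is surjective.
So is $t\colon C_{k+1}(P)\to C_{k+1}(K)$.
Choose a relative homotopy class mapping to $b$, and regard it as a homotopy on the small ball that starts at the constant map and is stationary on the boundary.

Extend $H$ over the remaining simplices in order of dimension, using retractions $\sigma\times I\to\sigma\times0\cup\partial\sigma\times I$.
For $\dim\sigma>k$, induction gives $H(\sigma\times I)\subset P^{\dim\sigma}$.
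Hence $H$ is a cellular homotopy, and the chain homotopy it induces vanishes on every simplex except $\tau$.
After applying $t$, it is $D$.
\end{proof}

\begin{lem}\label{lem:rearrange}
Let $g$ be cellular, with diagonal entries $d(\sigma)$.
Suppose given integers $d'(\sigma)$, for the simplices of positive dimension, such that for every block $B$
\[ \sum_{\sigma\subset B,\ \dim\sigma>0}(-1)^{\dim\sigma}d'(\sigma)
 =\sum_{\sigma\subset B,\ \dim\sigma>0}(-1)^{\dim\sigma}d(\sigma). \]
Then $g$ is homotopic to a cellular map that agrees with $g$ on $K^0$ and has diagonal entries $d'(\sigma)$ in positive dimensions.
\end{lem}

\begin{proof}
Write $c(\sigma)=(-1)^{\dim\sigma}d(\sigma)$.
We use two instances of Lemma~\ref{lem:realize}.

First, let $\tau$ be a facet of $\rho$ with $\dim\tau\ge1$, and take $b=j\rho$.
This adds $j[\rho:\tau]$ to both $d(\tau)$ and $d(\rho)$, and changes no other diagonal entry.
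So it moves an arbitrary amount of $c$ between $\tau$ and $\rho$.

Second, let $e$ and $e'$ be distinct edges of a block $B$ that meet at $v$.
Since $B$ is then $2$-connected, they lie on a simple cycle $z$.
Take $\tau=v$ and $b=jz$.
This changes $d(e)$ and $d(e')$ by $\pm j$, with opposite signs since $\partial z=0$, and changes no other diagonal entry.
So it moves an arbitrary amount of $c$ between $e$ and $e'$.

Any two simplices of positive dimension in one block are joined by a chain of pairs of these two kinds, and the lemma follows.
\end{proof}

\section{From weights to fixed points}\label{sec:sufficiency}

The following local model allows a thick vertex to absorb any amount of the trace.

\begin{lem}\label{lem:disc}
Let $\Delta$ be a round closed disc in the plane, and let $W\subset\Delta$ be a smaller round disc tangent to $\partial\Delta$ at $s$.
For every integer $j$ there is a map $h\colon(W,\partial W)\to(\Delta,\partial\Delta)$ of degree $j$ whose only fixed point is $s$.
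\end{lem}

\begin{proof}
Choose $h\colon\partial W\to\partial\Delta$ of degree $j$ with $h(s)=s$.
For $y\in\partial W\setminus\{s\}$ write $h(y)=y+\lambda(y)u(y)$, where $\lambda(y)>0$ and $u(y)$ is a unit vector.
Extend $u$ over $W\setminus\{s\}$ by retracting onto $\partial W\setminus\{s\}$ along the chords through $s$.
Extend $\lambda$ to a continuous nonnegative function on $W$ that vanishes exactly at $s$.

For $x\in W\setminus\{s\}$, let $\mu(x)>0$ be the distance from $x$ to $\partial\Delta$ in the direction $u(x)$.
This function is continuous and agrees with $\lambda$ on $\partial W\setminus\{s\}$.
Put
\[ h(x)=x+\min\{\lambda(x),\mu(x)\}\,u(x). \]
This extends the boundary map, and it is continuous at $s$ because $\lambda(x)\to0$ there.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm:weights}]
Let $m$ be a weighting.

\smallskip\noindent\emph{Step 1: the vertices.}
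For each $v\notin S$, choose a partition of $\{1,\dots,n\}$ into sets $I(v,B)$ of size $m(v,B)$, indexed by the blocks containing $v$.
A bridge $e$ with endpoints $v$ and $w$ is contractible, so $L(f_e)=n$, and (W3) gives
\begin{equation}\label{eq:bridge}
 m(v,e)+m(w,e)=n.
\end{equation}
The bridges form a forest.
By choosing the partitions successively, we can therefore arrange that $I(v,e)$ and $I(w,e)$ are complementary for every bridge with neither endpoint in $S$.

For $v\notin S$, let $p_v\in X^n$ be a tuple whose $i$th coordinate, for $i\in I(v,B)$, is a neighbor of $v$ in $B$.
For $v\in S$, let $p_v=(v,\dots,v)$.
Since $P$ is connected, $f$ is homotopic to a cellular map $g$ with $g(v)=[p_v]$ for all $v$.
The vertices fixed by $g$ are exactly those in $S$, and the later steps will not change the values of $g$ at the vertices.

\smallskip\noindent\emph{Step 2: the diagonal entries.}
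We apply \eqref{eq:hopf} to $g_B$.
On simplices of positive dimension its diagonal entries are those of $g$.
At a vertex $v$ its diagonal entry is $n-m(v,B)$ if $v\notin S$, and $n$ if $v\in S$.
Comparing with (W3), we find
\[ \sum_{\sigma\subset B,\ \dim\sigma>0}(-1)^{\dim\sigma}d(\sigma)=-\sum_{v\in S\cap B}m(v,B). \]
No simplex contains two vertices of $S$.
So by Lemma~\ref{lem:rearrange} we may assume that the diagonal entries in positive dimensions are as follows.
\begin{itemize}
\item If $v\in S$ is thin in $B$, the edges $e$ of $B$ at $v$ have $0\le d(e)\le n$, with sum $m(v,B)$.
This is possible by (W2).
\item If $v\in S$ is thick in $B$, one chosen $2$-simplex $\sigma$ of $B$ at $v$ has $d(\sigma)=-m(v,B)$.
\item All other entries are zero.
\end{itemize}

\smallskip\noindent\emph{Step 3: the edges.}
Let $e\colon[0,1]\to X$ be an edge from $v$ to $w$, oriented so that $w\notin S$.
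Call a path from $g(v)$ to $g(w)$ in $Q(K^1)$ \emph{safe} if it has the following form.
For times $x\in[0,\frac12]$, exactly $d(e)$ coordinates are at $e(2x)$ and the others are stationary.
For times $x\in[\frac12,1]$, the path lies in $Q(K^1\setminus\intr e)$.
This makes sense because $d(e)\ne0$ only when $g(v)=[v,\dots,v]$.
Viewed as a map on $e$, a safe path has no fixed point in $\intr e$.

By Lemma~\ref{lem:homotopy}, paths in $Q(K^1)$ from $g(v)$ to $g(w)$ are homotopic relative to their endpoints whenever they have the same transfer in $C_1(K)$.
We will arrange that each $\varphi(e)$ is the transfer of a safe path.

Suppose $e$ is not a bridge.
Then $A=K^1\setminus\intr e$ is connected, so safe paths exist.
The transfer of a safe path has the same boundary and the same coefficient of $e$ as $\varphi(e)$, so the two differ by a cycle in $A$.
Since $\pi_1(QA)\to H_1(A)$ is onto, we can correct the second half of the path so that its transfer is $\varphi(e)$.

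Suppose $e$ is a bridge.
The coordinates of $p_w$ that lie on the side of $e$ containing $w$ are those outside $I(w,e)$.
If $v\notin S$, Step~1 ensures that the same coordinates of $p_v$ lie on that side.
If $v\in S$, then by \eqref{eq:bridge} there are $m(v,e)=d(e)$ of these coordinates, and we let them be the ones that move along $e$.
In either case a safe path exists, and its transfer differs from $\varphi(e)$ by some cycle $z$.
Apply Lemma~\ref{lem:realize}, with $b=\pm z$, at every vertex on one side of $e$.
The combined effect is to change $\varphi(e)$ by $\pm z$ and to leave $\varphi$ unchanged on every other simplex.
No diagonal entry changes, since a cycle has coefficient zero on a bridge.
We make this correction for every bridge.

We can now deform $g$ on every edge to a safe path, within $Q(K^1)$ and relative to the vertices.
Extending this deformation by the retractions used in Lemma~\ref{lem:realize} gives a homotopy through skeletal maps, so $\varphi$ is unchanged.
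The fixed points of $g$ in $K^1$ are now exactly the points of $S$.

\smallskip\noindent\emph{Step 4: the higher simplices.}
Suppose that $k\ge2$ and that $\Fix(g)\cap K^{k-1}=S$.
Let $\sigma$ be a $k$-simplex and put $A=K^k\setminus\intr\sigma$.
If $d(\sigma)=0$, then by Lemma~\ref{lem:homotopy} we can deform $g|_\sigma$ into $QA$, within $Q(K^k)$ and relative to $\partial\sigma$.
It then has no fixed point in $\intr\sigma$.

Otherwise $\sigma$ is one of the chosen $2$-simplices, with a vertex $s\in S$.
Identify $\sigma$ with a round disc, and take $W$ and $h$ as in Lemma~\ref{lem:disc} with $j=d(\sigma)$.
By Lemma~\ref{lem:homotopy}, the maps $g|_\sigma$ and
\[ W\to Q(K^2),\qquad x\mapsto[h(x),s,\dots,s] \]
represent the same element of $\pi_2(Q(K^2),QA)$, based at $[s,\dots,s]$.
Shrink $\sigma$ to $W$ through round discs tangent at $s$.
Run a based homotopy of pairs between the two maps on the shrinking disc, and fill in the region outside it with the track of the boundary.
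This deforms $g|_\sigma$, relative to $\partial\sigma$, to a map that is $[h,s,\dots,s]$ on $W$ and sends $\sigma\setminus W$ into $QA$.
Again there is no fixed point in $\intr\sigma$.

We do this for all $k$-simplices and extend to a homotopy through skeletal maps, which preserves the remaining diagonal entries.
Induction on $k$ completes the proof.
\end{proof}

\begin{rmk}
Sections~\ref{sec:necessity} and~\ref{sec:moves} are valid for $n=1$.
The hypotheses that $n\ge2$ and that $G$ is transitive enter only through Lemma~\ref{lem:homotopy}.
We make no claim for intransitive groups, since that case contains the classical minimum problem.
\end{rmk}

\section{Finite subset spaces}\label{sec:subsets}

When $n\ge3$, the obstruction groups for $F_n$ vanish altogether, and there is no trace to rearrange.

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
If $X$ is a tree, then $F_nX$ is contractible, so $f$ is homotopic to a constant map with exactly one fixed point.
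By Plunkett's theorem \cite{plunkett}, every continuous map from a dendrite to its space of nonempty closed subsets has a fixed point.
Hence $\MF(f)=1$.

If $X$ is not a tree, then $K^1$ contains a simple cycle $C$.
As before, $F_nX$ is a connected CW complex whose $k$-skeleton lies in $F_n(K^k)$.
Thus $f$ is homotopic to a map $g$ with $g(K^k)\subset F_n(K^k)$ for all $k$, such that each $g(v)$ is a single vertex of $C$ different from $v$.

For every edge $e$, the space $C\setminus\intr e$ is connected.
By Lemma~\ref{lem:homotopy}, $F_n(K^1)$ is simply connected, so we can deform $g|_e$ to a single-valued path in $C\setminus\intr e$, relative to its endpoints.
Then $g$ has no fixed point in $K^1$.

For a simplex $\sigma$ of dimension $k\ge2$, the same lemma lets us deform $g|_\sigma$ into $F_n(K^k\setminus\intr\sigma)$, within $F_n(K^k)$ and relative to $\partial\sigma$.
Proceeding by induction on $k$, as in Step~4 above, we obtain a map without fixed points.
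\end{proof}

\end{document}
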